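\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Smoothness Criterion\\ for Log Schemes with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\num}{\par\medskip\noindent\refstepcounter{thm}{\bf\thethm}\ }
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oV}{\overline{V}}
\newcommand{\btimes}{\mathbin{\overline{\times}}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's criterion for the smoothness of a log scheme with boundary. The required exactification is an open part of an explicit fibre product, and a section of the same fibre product solves the infinitesimal lifting problem. We also show that boundary exactness has to be understood \'etale locally for the criterion to hold.
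\end{abstract}

\begin{center} {\bf Introduction}
\end{center}

Let $Y$ be a scheme embedded in two smooth schemes. Cohomology theories of crystalline type compare the two embeddings through their product, and this works because the projections are smooth. For log schemes one first replaces the product by an exactification of the diagonal embedding. Grosse-Kl\"onne \cite{GK} carried this over to {\it $T$-log schemes with boundary}, pairs $(\oX,X)$ in which only the dense open part $X$ has to map to the base $T$. He calls such a pair smooth if it has an infinitesimal lifting property and if its products $\oX\btimes_T\oV$ with suitable test objects admit exactifications which are strict and smooth over $\oV$. His main theorem (\cite{GK} Theorem 2.5) derives both properties from the existence of charts $Q\to P^\gp\supset P$ like those in Kato's criterion (\cite{Ka} 3.5). Ertl and Yamada \cite{EY} quote it, for weak formal schemes, in their construction of rigid syntomic cohomology.

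The original proof, which is the only one we know, has three stages. The first establishes the lifting property. The second shows that the projection of an auxiliary product over $W[Q]$ is log smooth, using a chart of $\oV$, a push out of monoids and Kato's criterion. The third chooses an exactification of the auxiliary product and transfers it to $T$.

We replace these stages by one construction. Lift the chart $P$ to the test object $\oV$, and multiply the lift by the universal character of the cokernel of $Q^\gp\to P^\gp$. If $G$ is the diagonalizable group dual to this cokernel, we obtain a map from $G\times_W\oV$ to the local model $W[P]_T$ of $\oX$, and we put
$$Z=\oX\times_{W[P]_T}(G\times_W\oV).$$
This is strict and smooth over $\oV$ by construction. A section of it gives the lifting property, and a neighbourhood of that section is the exactification. We need neither the auxiliary product, nor push outs of monoids, nor Kato's criterion, nor the existence theorem for exactifications.

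Several ingredients are borrowed. The lifting of the chart is the argument of \cite{Ka} 3.4, with Hensel's lemma in place of a square zero ideal. The scheme $Z$ is modelled on the log products of Kato and Saito (\cite{KS} Section 4), which for ordinary log smooth morphisms are known to have strict and smooth projections (see \cite{AS} Corollary 5.12). Those results do not apply here, since $\oX$ need not map to $T$ and $\oX\btimes_T\oV$ is defined as a closure. Crossing the boundary by schematic density and testing strictness at the points of the embedded subscheme are both devices of \cite{GK}.

Our hypotheses on $W$, $T$ and $(\oX,X)$ are exactly those of \cite{GK}. The test objects need some care, because the criterion is false if the definitions in \cite{GK} are read word for word. First, a first order thickening must also be a thickening on the open parts; this correction is due to \cite{EY}. Second, boundary exactness must hold \'etale locally. This is how the original proof uses it, and \ref{node} is a counterexample to the global reading. Finally, two properties which \cite{GK} attributes to all objects, and on which its definitions rest, are here made part of the definitions; see \ref{defbd} and \ref{prod}.

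Section 1 fixes the definitions. Section 2 contains the criterion, Theorem \ref{main}, and its proof. Section 3, on which the proof does not depend, gives two variants, the semistable case and the counterexamples.

\section{Log schemes with boundary}

\num\label{conv} All schemes lie over a locally noetherian scheme $W$. As in \cite{GK}, morphisms are quasi-compact and quasi-separated, so that schematic images and schematic density are compatible with flat base change. Log structures $\cN$ are taken in the \'etale topology, stalks at geometric points, and fibre products in the category of fine log schemes. For a finitely generated integral monoid $P$, the log scheme $W[P]=W\times\spec(\mathbb{Z}[P])$ represents the functor $L\mapsto{\rm Hom}(P,\Gamma(L,\cN_L))$. A homomorphism of monoids and its extension to the associated groups are denoted by the same letter.

A {\it closed immersion} of log schemes is a closed immersion of schemes which is surjective on log structures. Closed immersions of fine log schemes are monomorphisms and are stable under base change. They are called {\it exact} if they are strict. A morphism of fine log schemes is {\it log \'etale} if it is locally of finite presentation and has the unique lifting property for exact closed immersions of fine log schemes with square zero ideal. An {\it exactification} of an immersion of fine log schemes is a factorization into an exact closed immersion followed by a log \'etale morphism. We use three standard facts about fine log schemes.
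\begin{description}
\item[(a)] Let $Y\to V$ be an exact closed immersion with ideal $I$ and let $y$ be a geometric point of $Y$. Then $\cN^\gp_{V,y}\to\cN^\gp_{Y,y}$ is surjective with kernel $1+I_y$, and the preimages of $\cN_{Y,y}$ and $\cO^\times_{Y,y}$ are $\cN_{V,y}$ and $\cO^\times_{V,y}$. (The two log structures have the same stalk modulo units.)
\item[(b)] A morphism which is bijective on the stalks of $\cN/\cO^\times$ at a geometric point is strict near that point. (By \cite{Ka} 2.10, source and target have a common chart there.)
\item[(c)] A strict morphism is log smooth if and only if it is smooth on underlying schemes (\cite{Ka} 3.8).
\end{description}

\begin{lem}\label{sect} Let $b:Z\to B$ be a smooth morphism of schemes.\\
(1) A section $s$ of $b$ over a closed subscheme $B_0\subset B$ extends to a section of $b$, \'etale locally on $B$ near each point of $B_0$.\\
(2) Let $e$ be a section of $b$, and let $Z^0\subset Z$ be an open subscheme such that $U=e^{-1}(Z^0)$ is schematically dense in $B$. Then $e(B)$ has an open neighbourhood $Z'$ in which $Z^0\cap Z'$ is schematically dense.
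\end{lem}

{\sc Proof:} (1) Working locally, choose an \'etale $B$-morphism $Z\to{\bf A}^d_B$ and lift the $d$ coordinates of $s$ to a section of ${\bf A}^d_B$. The preimage $B'\subset Z$ of this section is \'etale over $B$, and $s$ defines an open immersion $B_0\to B_0\times_BB'$. Remove its complement from $B'$. The inclusion $B'\to Z$ then extends $s$.

(2) Let $Z'$ be the union of those connected components of the fibres of $b$ which meet $e(B)$. This set is open for any flat morphism of finite presentation with geometrically reduced fibres (\cite{EGA} 15.6.5). The fibres of $Z'$ are smooth and connected, hence integral, and those over $U$ meet $Z^0$. An open subscheme of a flat $U$-scheme locally of finite presentation is schematically dense if it is so in every fibre (\cite{EGA} 11.10.10). Thus $Z^0\cap Z'_U$ is schematically dense in $Z'_U$, which is schematically dense in $Z'$ by flatness.\hfill$\Box$

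\num\label{defbd}{\bf Definition:} Fix a finitely generated integral monoid $Q$ and an exact closed immersion $T\to S=W[Q]$. A (fine) {\it $T$-log scheme with boundary} $(\oX,X)$ consists of a fine log scheme $\oX$, a strict open immersion $i:X\to\oX$ and a morphism $X\to T$, subject to the following conditions.
\begin{description}
\item[(1)] Local sections of $\cO_{\oX}$ and of $\cN_{\oX}$, hence also those of $\cN^\gp_{\oX}$, are determined by their restrictions to $X$.
\item[(2)] $\cN^\gp_{\oX}=(i_*\cN_X)^\gp$, where $i_*$ is the direct image of log structures.
\item[(3)] The structure map $Q\to\Gamma(X,\cN_X)$ extends to a homomorphism $\tau_{\oX}:Q\to\Gamma(\oX,\cN^\gp_{\oX})$.
\end{description}
A {\it morphism} $f:(\oY,Y)\to(\oX,X)$ is a morphism $\oY\to\oX$ which restricts to a $T$-morphism $Y\to X$. By (1) it satisfies $f^*\tau_{\oX}=\tau_{\oY}$. A {\it chart} for $(\oX,X)$ is a chart $\lambda:P\to\Gamma(\oX,\cN_{\oX})$, with $P$ finitely generated and integral, together with a homomorphism $\rho:Q\to P^\gp$ such that $\lambda\circ\rho=\tau_{\oX}$.

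\medskip
Our proof does not use (2). In \cite{GK}, condition (3) is regarded as automatic (Lemma 1.3 there), and $\tau$ enters the definitions of charts and of differentials. It does follow from (2) if $X$ is locally the non-vanishing locus of one function, by clearing denominators. In general it has to be imposed; see \ref{tau}.

\num\label{prod} The {\it product} $\Pi=\oX\btimes_T\oV$ of $(\oX,X)$ and $(\oV,V)$ is the schematic image of $X\times_TV$ in $\oX\times_W\oV$. Its log structure is obtained from the induced one by identifying local sections which agree on $X\times_TV$. Thus $\Pi\to\oX\times_W\oV$ is a closed immersion, its formation commutes with \'etale localization on $\oX$ and $\oV$, and the pull backs of $\tau_{\oX}$ and $\tau_{\oV}$ to $\Pi$ coincide. By \ref{defbd}(1), morphisms from $(\oY,Y)$ to the two factors induce a diagonal morphism $\oY\to\Pi$.

Exactifications are defined only for fine log schemes. As in \cite{GK}, where all products are regarded as fine, a condition on exactifications of $\oY\to\Pi$ presupposes that $\Pi$ is fine.

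\section{The smoothness criterion}

\num\label{defsm}{\bf Definition:} Let $\iota:(\oY,Y)\to(\oV,V)$ be a morphism such that $\oY\to\oV$ is an exact closed immersion.\\
(1) $\iota$ is a {\it first order thickening} if its ideal has square zero and $Y=\oY\cap V$.\\
(2) $\iota$ is {\it boundary exact} if each open neighbourhood of $Y$ in $V$ is schematically dense in some open neighbourhood of $\oY$ in $\oV$. It is {\it locally boundary exact} if this holds after every \'etale base change of $\oV$.\\
(3) $(\oX,X)$ is {\it weakly smooth} if $\oX$ is locally of finite presentation over $W$ and if, for every first order thickening $\iota$, every morphism $f:(\oY,Y)\to(\oX,X)$ extends to $(\oV,V)$ \'etale locally on $\oV$.\\
(4) $(\oX,X)$ is {\it smooth} if moreover, for every locally boundary exact $\iota$ and every $f$, the diagonal $\oY\to\Pi=\oX\btimes_T\oV$ has \'etale locally on $\Pi$ an exactification $\oY\to Z'\to\Pi$ with $Z'\to\oV$ strict and log smooth.

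\medskip
This is \cite{GK} Definition 2.1, with the condition $Y=\oY\cap V$ of \cite{EY} added in (1) and with boundary exactness read locally in (4).

\begin{thm}\label{main} Let $(\oX,X)$ be a $T$-log scheme with boundary which \'etale locally on $\oX$ has charts $(\lambda,\rho)$ with the following properties.
\begin{description}
\item[(i)] The kernel of $\rho:Q^\gp\to P^\gp$ and the torsion subgroup of its cokernel $C$ are finite, and their orders are invertible on $W$.
\item[(ii)] Put $P'=P+\rho(Q)\subset P^\gp$, and let $W[P]_T$ be the schematic image of $W[P']\times_ST\to W[P]$, with the log structure induced from $W[P]$. Then $\lambda:\oX\to W[P]_T$ is smooth as a morphism of schemes.
\end{description}
Then $(\oX,X)$ is smooth.
\end{thm}

{\sc Proof:} Since $W$ is locally noetherian, (ii) shows that $\oX$ is locally of finite presentation over $W$. Consider morphisms
$$(\oX,X)\stackrel{f}{\longleftarrow}(\oY,Y)\stackrel{\iota}{\longrightarrow}(\oV,V)$$
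where $\oY\to\oV$ is an exact closed immersion, with ideal $I$. Both remaining assertions are local at a geometric point $y$ of $\oY$. We may therefore replace $\oX$ and $\oV$ by \'etale neighbourhoods of $f(y)$ and $y$, and $\oY$ by its preimage in the new $\oV$. (The new product is \'etale over the old one, and the new $\oY$ is open in the preimage of the old one.) In particular we assume that the chart exists on $\oX$ and that $W$ and $\oX$ are affine.

\medskip
{\it Step 1: After localization there is a homomorphism $\varphi:P\to\Gamma(\oV,\cN_{\oV})$ with $\iota^*\varphi=f^*\lambda$ and $\varphi\circ\rho=\tau_{\oV}$.}

Let $n$ be the product of the two orders in (i). By Hensel's lemma in $\cO_{\oV,y}$ and in $\cO_{\oY,y}$, the $n$-th power map is bijective on the kernel $H=1+I_y$ of $\cN^\gp_{\oV,y}\to\cN^\gp_{\oY,y}$. As $\tau_{\oV}$ lifts $f^*\lambda\circ\rho$, it sends the kernel of $\rho$ into the $n$-torsion of $H$, which is trivial. Hence $\varphi(\rho(q))=\tau_{\oV}(q)$ defines a lift of $f^*\lambda$ on $\rho(Q^\gp)$.

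Write $C=\bigoplus_j\mathbb{Z}/n_j$, where $n_j=0$ or $n_j$ divides $n$, and let $p_j\in P^\gp$ represent the generators. Choose lifts $m_j\in\cN^\gp_{\oV,y}$ of the $f^*\lambda(p_j)$. The quotient $m_j^{n_j}/\varphi(n_jp_j)$ lies in $H$. It equals $1$ if $n_j=0$, and otherwise we make it $1$ by multiplying $m_j$ by an element of $H$. Then $p_j\mapsto m_j$ extends $\varphi$ to $P^\gp$, and $\varphi(P)\subset\cN_{\oV,y}$ by \ref{conv}(a). Since $P$ and $Q$ are finitely generated, $\varphi$ and the two identities spread out to an \'etale neighbourhood of $y$.

\medskip
{\it Step 2: Construction of $Z$.}

The group scheme $G=W[C]$ has trivial log structure and is smooth over $W$ by (i). Let $\chi:P^\gp\to C\to\Gamma(G,\cO_G^\times)$ be the tautological character. The product $\chi\varphi$ defines a morphism $G\times_W\oV\to W[P]$. Since $(\chi\varphi)\circ\rho=\tau_{\oV}$, over $G\times_WV$ the homomorphism $\chi\varphi$ sends all of $P'$ into the log structure, and on $Q$ it induces the given map to $T$. So $G\times_WV\to W[P]$ factors through $W[P']\times_ST$. As $G\times_WV$ is schematically dense in $G\times_W\oV$, the latter maps into $W[P]_T$. We set
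$$Z=\oX\times_{W[P]_T}(G\times_W\oV),$$
with projections $a:Z\to\oX$ and $b:Z\to\oV$. The morphism $b$ is {\it strict and smooth}, because $\lambda$ and $G\to W$ are.

To describe the points of $Z$, consider on $\oX\times_W\oV$ the quotient
$$\delta=\lambda/\varphi:P^\gp\longrightarrow\Gamma(\oX\times_W\oV,\cN^\gp),\qquad\delta\circ\rho=\tau_{\oX}/\tau_{\oV}.$$
A morphism from a fine log scheme $L$ to $Z$ is a morphism $L\to\oX\times_W\oV$ together with a homomorphism $C\to\Gamma(L,\cO_L^\times)$ which induces the pull back of $\delta$. In other words:
\begin{description}
\item[$(*)$] $Z\to\oX\times_W\oV$ is a monomorphism, and $L\to\oX\times_W\oV$ factors through it if and only if, on $L$, we have $\tau_{\oX}=\tau_{\oV}$ and the values of $\delta$ are units.
\end{description}
On $\oY$ we have $\delta=1$, so $(f,\iota)$ defines a section $s:\oY\to Z$ of $b$ over $\oY$. It is an exact closed immersion, as $b$ is strict and separated. By Lemma \ref{sect}(1) we may assume that $s$ extends to a section $e:\oV\to Z$; this is a morphism of log schemes because $b$ is strict.

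The open subscheme $Z^0=a^{-1}(X)\cap b^{-1}(V)$ contains $s(Y)$. Its two morphisms to $T\subset W[Q]$ agree by $(*)$, so $(a,b)$ maps $Z^0$ to $X\times_TV$.

\medskip
{\it Step 3: Weak smoothness.}

If $\iota$ is a first order thickening, then $Y$ and $V$ have the same points, so $e(V)\subset Z^0$. Hence $a\circ e$ is a morphism $(\oV,V)\to(\oX,X)$, and it extends $f$.

\medskip
{\it Step 4: If $\iota$ is locally boundary exact, an open neighbourhood $Z'$ of $s(y)$ in $Z$ maps to $\Pi$.}

The set $e^{-1}(Z^0)$ is an open neighbourhood of $Y$ in $V$, so after shrinking $\oV$ it is schematically dense in $\oV$. Lemma \ref{sect}(2) gives an open neighbourhood $Z'$ of $s(y)$ in which $Z^0\cap Z'$ is schematically dense. Both $s$ and the inclusion of $Z^0$ factor through the closed immersion
$$j:Z_1=Z\times_{(\oX\times_W\oV)}\Pi\longrightarrow Z.$$
In the sequence
$$(\cN_Z/\cO^\times)_y\longrightarrow(\cN_{Z_1}/\cO^\times)_y\longrightarrow(\cN_{\oY}/\cO^\times)_y$$
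the first map is surjective and the composite is bijective. So the first map is bijective, and by \ref{conv}(b) we may shrink $Z'$ until $j$ is strict over $Z'$. The ideal of $j$ vanishes on $Z^0$, hence on $Z'$. Thus $j$ is an isomorphism over $Z'$, which gives the morphism $Z'\to\Pi$. Shrinking $\oV$ once more, we may assume $s(\oY)\subset Z'$.

\medskip
{\it Step 5: $Z'\to\Pi$ is log \'etale.}

It is locally of finite presentation, since $Z'$ is smooth and $\Pi$ is locally of finite type over $\oV$. On $\Pi$ we have $\tau_{\oX}=\tau_{\oV}$. By $(*)$, a morphism $L\to\Pi$ therefore lifts to $Z'$ if and only if the values of $\delta$ on $L$ are units and the resulting map $L\to Z$ has its image in the open set $Z'$; the lift is then unique. Both conditions can be tested on any exact closed subscheme of $L$ with square zero ideal, the first one by \ref{conv}(a). This is the unique lifting property.

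So $\oY\to Z'\to\Pi$ is an exactification, and $Z'\to\oV$ is strict and log smooth by Step 2 and \ref{conv}(c).\hfill$\Box$

\section{Variants and examples}

\begin{pro}\label{var} (1) Suppose the charts in Theorem \ref{main} satisfy $X=\oX\times_{W[P]}(W[P']\times_ST)$. Then the exactifications in \ref{defsm}(4) exist without any boundary exactness assumption on $\iota$.\\
(2) Theorem \ref{main} remains true if in (ii) we take for $P'$ any finitely generated submonoid of $P^\gp$ which contains $P+\rho(Q)$ and satisfies $\lambda(P')|_X\subset\cN_X$.
\end{pro}

{\sc Proof:} (1) By Step 2, $b^{-1}(V)\to W[P]$ factors through $W[P']\times_ST$, so $a$ maps $b^{-1}(V)$ into $X$. Thus $Z^0=b^{-1}(V)$, which is schematically dense in $Z$ by flatness. Boundary exactness was used only to obtain this density.

(2) By \ref{conv}(a), $\varphi(P')$ lies in the log structure on some open neighbourhood $U$ of $Y$ in $V$. If $\iota$ is a first order thickening, then $U=V$. If $\iota$ is locally boundary exact, then $U$ is schematically dense after shrinking $\oV$. Now use $G\times_WU$ instead of $G\times_WV$ in the first paragraph of Step 2, the only place where $P'$ occurs.\hfill$\Box$

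\medskip
From now on $W=\spec(k)$ for a field $k$.

\num{\bf Example:} Let $Q=\mathbb{N}$ with generator $q$, and let $T$ be the origin of $S$. For $1\le l\le m$ consider the standard semistable pair
$$\oX=\spec(k[t_1,\ldots,t_m]/(t_1\cdots t_l)),\qquad X=\{t_{l+1}\cdots t_m\ne0\},$$
with $P=\mathbb{N}^m$ and $\rho(q)=(1,\ldots,1,r_{l+1},\ldots,r_m)$, where $r_j\in\mathbb{Z}$. Then $\rho$ is injective with free cokernel. For $P'=\mathbb{N}^l\oplus\mathbb{Z}^{m-l}$ we have $W[P']\times_ST=X$ and $W[P]_T=\oX$. By Proposition \ref{var}(2), the semistable $T$-log schemes with boundary of \cite{GK} Section 3, which are locally strict and smooth over such pairs, are smooth. The freedom in $P'$ is useful here: for $l=1$, $m=2$, $r_2=1$, the choice $P'=P+\rho(Q)$ gives $W[P]_T=\{t_1t_2=0\}$, of which $\oX$ is only one branch.

\num\label{node}{\bf Example:} {\it Theorem \ref{main} becomes false if in \ref{defsm}(4) one admits all boundary exact $\iota$.} Let $T=S=W[\mathbb{N}]$, let $\oX=W[\mathbb{N}^2]$ with coordinates $x_1,x_2$, let $X=\{x_1\ne0\}$, and let $q\mapsto x_1x_2$. This is Example 2.7(b) of \cite{GK}. It satisfies (i) and (ii), with $\lambda$ the identity.

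Let $D$ be the nodal curve obtained from ${\bf P}^1$ by identifying $0$ and $\infty$, with a semistable log structure over the origin of $T$. \'Etale locally at the node it has a chart with generators $t_1,t_2$ such that $q=t_1t_2$ and $D=\{t_1t_2=0\}$. Put $\oV=V=D\times{\bf A}^1$. Let $\oY\subset\oV$ be the graph of ${\bf A}^1\subset{\bf P}^1\to D$, with the induced log structure. It meets the double locus in a single point $y$, where it lies on one branch, say $t_2=0$. Put $Y=\oY-\{y\}$. After rescaling $t_1$ and $t_2$ by inverse units, $t_1$ restricts to the coordinate of $\oY={\bf A}^1$. So $\oY$ is isomorphic over $T$ to the exact closed subscheme $\{x_2=0\}$ of $\oX$, with $x_i$ corresponding to $t_i$ at $y$. This defines $f$. Since $\oV$ is integral, $\iota$ is boundary exact, and it remains so after Zariski localization.

We have $X\times_TV={\bf G}_m\times V$, on which the function $x_2$ vanishes. The product $\Pi$ is the exact closed subscheme $\{x_2=0\}={\bf A}^1\times V$ of $\oX\times_TV$; in particular it is fine. Indeed, a germ of $\cN^\gp$ at a point $(0,v)$ of this subscheme has the form $umx_1^r$ with $u$ a unit, $m\in\cN^\gp_{V,v}$ and $r\in\mathbb{Z}$. If it is trivial where $x_1\ne0$, then restriction to the fibre over $v$ shows that $m$ is a unit and $r=0$, and so the germ is trivial.

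Let $\oY\to Z'\to\Pi$ be any exactification, \'etale locally near $y$. By \ref{conv}(a), $x_2$ and $t_2$ differ by a unit in $\cN_{Z',y}$. Hence the function $t_2$ vanishes in $\cO_{Z',y}$. It does not vanish in $\cO_{\oV,y}$, so $Z'\to\oV$ is not flat.

\num\label{tau}{\bf Example:} {\it Condition \ref{defbd}(3) cannot be dropped for the test objects.} Let $Q=P=\mathbb{Z}$ and $\oX=X=T=S={\bf G}_m$. All log structures will be trivial. Let $R=k[u,v]$ and
$$\oY=\spec(R)\subset\oV=\spec(R\oplus(u,v)\varepsilon),\qquad\varepsilon^2=0,$$
and let $Y$ and $V$ be the complements of the origin. Map $V$ to $T$ by the function $1+\varepsilon$. Both pairs satisfy \ref{defbd}(1) and (2), the latter because a function which is invertible away from the origin is invertible. But $1+\varepsilon$ does not extend across the origin, even \'etale locally. So (3) fails for $(\oV,V)$, and the constant morphism $1:(\oY,Y)\to(\oX,X)$ does not extend to the thickening.

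\end{document}
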